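\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\N{\mathcal N}
\newcommand\Z{\mathcal Z}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\E{\mathbb E}
\newcommand\I{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The noncommutative Bichteler--Dellacherie Theorem]{The noncommutative Bichteler--Dellacherie Theorem and absence of arbitrage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a process of possibly unbounded operators, adapted to an arbitrary filtration of a tracial von Neumann algebra. We prove that $S$ is a good integrator for convergence in measure if and only if it is, locally, the sum of a square-integrable martingale and a process of finite variation. Neither integrability nor regularity in time is assumed. Localization by stopping times would give the wrong class; we localize by projections which commute with the past. For a filtration of factors, as in free stochastic calculus, the decomposition is global.

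We also characterize these processes by a three-series criterion involving only ordinary random variables and, in the bounded self-adjoint case, by a \emph{no free lunch} condition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $(\N_t)_{0\le t\le 1}$ is an increasing family of unital von Neumann subalgebras, with trace-preserving conditional expectations $\E_t$. We write $L^0(\N)$ for the $*$-algebra of closed, densely defined operators affiliated with $\N$, and $\|x\|_p$ for the usual $L^p$-norms. Convergence in measure is described by
$$\|x\|_0=\tau(|x|\wedge 1).$$
A \emph{process} is a family $S=(S_t)_{0\le t\le1}$ with $S_t\in L^0(\N_t)$. An \emph{$L^2$-martingale} is a process of the form $M_t=\E_tM_1$ with $\|M_1\|_2<\infty$.

A \emph{simple integrand} $H$ consists of a partition $\pi=\{0=t_0<\dots<t_n=1\}$ and of operators $h_j,k_j\in\N_{t_{j-1}}$, $1\le j\le n$. We set $\|H\|_\infty=\max_j\|h_j\|_\infty\|k_j\|_\infty$ and
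\begin{equation}\label{int}
(H\cdot S)_t=\sum_{j=1}^n h_j\,(S_{t_j\wedge t}-S_{t_{j-1}\wedge t})\,k_j .
\end{equation}
Any calculus for operators needs coefficients on both sides: already the differential of $S^3$ contains the term $S\,dS\,S$.

\begin{definition}
A process $S$ is a {\sffamily good integrator} if $(H^n\cdot S)_1\to0$ in measure whenever $H^n$ are simple integrands with $\|H^n\|_\infty\to0$.
\end{definition}

If $\N=L^\infty(\Omega,\mathcal F,\mathbb P)$ and $S$ is c\`adl\`ag, the theorem of Bichteler and Dellacherie (\cite{Bich81}, \cite{Dell80}) identifies the good integrators as the sums of a local martingale and a process of finite variation. It thus determines the exact scope of It\^o's integral. Beiglb\"ock, Schachermayer and Veliyev \cite{BSV11} derived it from the Doob decomposition in discrete time (see also \cite{BeSi14}). Strengthening \cite[Theorem 7.2]{DeSc94}, they also showed that for locally bounded $S$ a weak no-arbitrage condition is equivalent to the semimartingale property.

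In the noncommutative setting, stochastic integrals were first built for particular noises, among them the Clifford process \cite{BSW82}, free Brownian motion \cite{BiSp98}, bounded free L\'evy processes \cite{Ansh02} and $q$-Brownian motion \cite{Dona03}. Integrals against more general martingales appear in \cite{Lucz11}. Junge and Perrin \cite{JuPe14} developed Hardy spaces in continuous time and named a theory of semimartingales as their long-term goal. Jekel, Kemp and Nikitopoulos \cite{JKN23} list the definition of a noncommutative semimartingale as the first task of a general calculus. They work with sums of an $L^p$-continuous martingale and an $L^p$-continuous process of finite variation in $L^p$, a class chosen by analogy with the classical one, and in \cite{JKN26} they propose a notion of noncommutative $L^p$-integrator. We know of no earlier result that recovers the structure of an operator process from continuity of \eqref{int} in measure.

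Our purpose is to determine all good integrators, for every filtration. The answer requires a notion of localization. Let
$$\B_t=\N_t'\cap\N,\qquad \Z_t=\N_t'\cap\N_t$$
be the relative commutant and the center of $\N_t$. For a partition $\pi$ and a process $A$ we write $\Delta_jA=A_{t_j}-A_{t_{j-1}}$.

\begin{definition}\label{semi}
A {\sffamily localization} is an increasing family $r=(r_t)_{0\le t\le1}$ of projections $r_t\in\B_t$. Its {\sffamily loss} is $\ell(r)=\tau(1-r_0)$. A process $A$ has {\sffamily finite variation on $r$} if
\begin{equation}\label{fv}
\lim_{\lambda\downarrow0}\ \sup_\pi\ \sum_j\|\lambda\, r_{t_j}\Delta_jA\|_0=0 .
\end{equation}
If this holds for $r\equiv1$, we say that $A$ has {\sffamily finite variation in measure}.

A process $S$ is a {\sffamily semimartingale} if for every $\eps>0$ we can write $S=M+A$, where $M$ is an $L^2$-martingale and $A$ has finite variation on a localization of loss less than $\eps$.
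\end{definition}

In the commutative case $r_0$ is an event of large probability, and \eqref{fv} forces a c\`adl\`ag process to have paths of finite variation on this event (Remark \ref{classical}).

We shall also give a criterion which can be checked on the increments of $S$. For $s\le t$ we have $\Z_t\subseteq\B_t\subseteq\B_s$. So the centers commute with each other, although they need not be nested, and they generate an \emph{abelian} von Neumann algebra $\C$. Let $T_t$ be the trace-preserving conditional expectation onto $\Z_t$, and let $\overline x=x\I_{[0,1]}(|x|)$ denote the truncation of an operator $x$. For a partition $\pi$ put
\begin{equation}\label{chi}
\chi_\pi(S)=\sum_j T_{t_j}\big(|\Delta_jS|^2\wedge1\big)+\sum_jT_{t_{j-1}}\big(\big|\E_{t_{j-1}}\overline{\Delta_jS}\big|\big).
\end{equation}
This is an element of $\C$, that is, an ordinary random variable. As in Kolmogorov's three-series theorem, it collects the large increments, the squares of the small ones, and their drift.

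\begin{theorem}\label{main}
For every filtration and every process $S$ the following are equivalent.
\begin{enumerate}
\item $S$ is a good integrator.
\item $S$ is a semimartingale.
\item As $\lambda\downarrow0$, the random variables $\chi_\pi(\lambda S)$ tend to $0$ in probability, uniformly in $\pi$.
\end{enumerate}
\end{theorem}

The proof is quantitative, with numerical constants (Propositions \ref{discrete} and \ref{continuous}). For processes of random matrices, in particular, the estimates do not depend on the size of the matrices.

At the opposite end from the commutative case, all $\N_t$ are factors. The filtration of a free Brownian motion is an example. Here the statement becomes simpler than the classical one.

\begin{theorem}\label{factor}
Assume that every $\N_t$ is a factor. A process $S$ is a good integrator if and only if $S=M+A$, where $M$ is an $L^2$-martingale and $A$ has finite variation in measure. If $\sup_t\|S_t\|_\infty<\infty$, this is equivalent to each of the following.
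\begin{enumerate}
\item $S=M+A$ with an $L^2$-martingale $M$ and $\sup_\pi\sum_j\|\Delta_jA\|_1<\infty$.
\item $S$ is a quasimartingale, i.e.\ $\sup_\pi\sum_j\|\E_{t_{j-1}}\Delta_jS\|_1<\infty$.
\end{enumerate}
\end{theorem}

The link with arbitrage survives as well. For self-adjoint $S$ we regard the real part $\re(H\cdot S)_t$ as the observable which describes the gain from the strategy $H$ at time $t$. The next definition is that of \cite{BSV11}, read in the operator order.

\begin{definition}
A self-adjoint process $S$ allows for a {\sffamily free lunch with vanishing risk and little investment} if there are simple integrands $H^n$ and numbers $\eps_n\to0$ such that
$$\|H^n\|_\infty\le\eps_n,\qquad \re(H^n\cdot S)_t\ge-\eps_n\quad\text{for all }t\in[0,1],$$
while the positive part of $\re(H^n\cdot S)_1$ does not tend to $0$ in measure.
\end{definition}

\begin{theorem}\label{lunch}
For every filtration, a self-adjoint process $S$ with $\sup_t\|S_t\|_\infty<\infty$ is a semimartingale if and only if it allows for no free lunch with vanishing risk and little investment.
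\end{theorem}

\begin{remark}
Two classical facts do not carry over, and this accounts for the form of Definition \ref{semi}. A process which becomes smooth after stopping need not be a good integrator, and neither need a martingale which is bounded in $L^p$ for every $p<2$. See Remark \ref{examples}. The trace is essential to our arguments, and we make no claim about non-tracial states.
\end{remark}

\section{The idea of the proof}

The overall plan comes from \cite{BSV11}: decompose $S$ along partitions, bound both parts after a localization, and pass to a limit. Each stage meets a new difficulty.

\emph{The square function.} In \cite{BSV11} one first stops $S$ so that it is bounded and then integrates it against itself. We have no paths and cannot reduce to the bounded case. Instead we run two integrals side by side, and rotate each new increment so that it is orthogonal to what has been accumulated. This represents $\sum_j|\Delta_jS|^2$ exactly as the sum of the squared moduli of two integrals. The device is an operator form of the reduction of Hilbert space martingales to two dimensions by Kallenberg and Sztencel \cite{KaSz91}.

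\emph{Localization.} An integrand may conjugate each increment by a different unitary from the past. A small exceptional projection can thereby be spread over the whole algebra, unless it commutes with the past. We turn this observation into an estimate. Averaging over the conjugations, as in Dixmier's theorem, produces commuting random variables, adapted to the \emph{decreasing} family $(\B_t)$. To these we apply a stopping argument in the style of Lenglart \cite{Leng77}, with time running backwards. The algebra $\C$ which carries the result is known in representation theory as the Gelfand--Tsetlin algebra of a chain (\cite{OkVe96}). For the use of truncated conditional characteristics in the commutative theory, see \cite{KwWo92}.

\emph{The limit.} The discrete localizations depend on the partition, and weak limits preserve neither projections nor smallness in measure. We therefore relax localizations to a compact convex set of \emph{weights}, much as \cite{BSV11} takes convex combinations of stopping times. We then show that a localization for a fine partition serves all coarser ones, with bounds in $L^1$. These bounds survive a weak limit, which we take along an ultrafilter on the partitions, as in \cite{JuPe14}.

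\section{Two preliminary decomposition results}

We write $a\lesssim b$ if $a\le Cb$ for a numerical constant $C$. The elementary properties of $\|\cdot\|_0$ that we use are collected in the Appendix. When a partition $\pi=\{t_0,\dots,t_n\}$ is fixed, we abbreviate the index $t_j$ to $j$ and put
$$x_j=\Delta_jS,\qquad q_j=|x_j|^2\wedge1,\qquad b_j=\E_{j-1}\overline{x}_j\qquad(1\le j\le n),$$
and $q_0=b_{n+1}=0$. Note that $q_j=|\overline x_j|^2+\I_{]1,\infty[}(|x_j|)$. Let
$$\Gamma_\pi(S)=\sup\Big\|\sum_jh_jx_jk_j\Big\|_0,$$
where the supremum is over all contractions $h_j,k_j\in\N_{j-1}$. Thus $S$ is a good integrator if and only if $\sup_\pi\Gamma_\pi(\lambda S)\to0$ as $\lambda\downarrow0$.

Let $I$ be either $[0,1]$ or a partition. Localizations indexed by $I$ are defined as before. Their use rests on the following estimate. If $r$ is a localization on $\pi$, if $y_j\in L^0(\N_j)$, and if $m_j\in L^2(\N_j)$ satisfy $\E_{j-1}m_j=0$, then for all contractions $h_j,k_j\in\N_{j-1}$
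\begin{equation}\label{basic}
\Big\|\sum_jh_jy_jk_j\Big\|_0\le\Big(\sum_j\|m_j\|_2^2\Big)^{1/2}+\ell(r)+\sum_j\|(y_j-m_j)r_{j-1}\|_0 .
\end{equation}
Indeed, the $h_jm_jk_j$ are orthogonal in $L^2$. The remainder $R=\sum_jh_j(y_j-m_j)k_j$ satisfies $\|R\|_0\le\ell(r)+\|Rr_0\|_0$, and $k_jr_0=r_{j-1}k_jr_0$.

A \emph{weight} on $I$ is a family $w=(w_t)_{t\in I}$ such that
$$w_t\in\Z_t,\qquad 0\le w_t\le1,\qquad w_s\le\E_sw_t\quad(s\le t).$$
We put $\ell(w)=\tau(1-w_0)$, and along a partition $\pi\subseteq I$ we write $\delta_j=w_j-w_{j-1}$.

\begin{lemma}\label{weights}
Let $w$ be a weight on $I$.
\begin{enumerate}
\item[(a)] For every partition $\pi\subseteq I$ we have $\sum_j\|\delta_j\|_2^2\le2\ell(w)$.
\item[(b)] Put $g_t=\I_{[1/2,1]}(w_t)$ and $r_t=\bigwedge_{u\in I,\,u\ge t}g_u$. Then $r$ is a localization on $I$ with $r_t\in\C$ and $\ell(r)\le2\ell(w)$. We say that $w$ \emph{generates} $g$ and $r$.
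\item[(c)] Conversely, if $r$ is any localization on $I$, then $(\E_tr_t)_{t\in I}$ is a weight with the same loss.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_t=1-w_t$. Since $u_{j-1}-\E_{j-1}u_j\ge0$ and $u_{j-1}\le1$,
\begin{align*}
\|\delta_j\|_2^2&=\tau(u_j^2-u_{j-1}^2)+2\tau\big(u_{j-1}(u_{j-1}-\E_{j-1}u_j)\big)\\
&\le\tau(u_j^2-u_{j-1}^2)+2\tau(u_{j-1}-u_j).
\end{align*}
Summing and using $u_n^2\le 2u_n$ gives (a).

In (b) only the bound on the loss needs proof. Along a partition $\pi\subseteq I$ put $p_{-1}=1$ and $p_j=g_0\cdots g_j\in\N_j\cap\C$. Then
$$\tau(p_ju_j)+\tfrac12\tau(p_{j-1}-p_j)\le\tau(p_{j-1}u_j),$$
and for $j\ge1$ the right side is at most $\tau(p_{j-1}u_{j-1})$. Hence $\tau(1-p_n)\le2\tau(u_0)$. As $\pi$ increases to $I$, the projections $p_n$ decrease to $r_0$, and $\tau$ is normal.

For (c), the bimodule property shows that $\E_t$ maps $\B_t$ into $\Z_t$, and for $s\le t$ we have $\E_sr_s\le\E_sr_t=\E_s\E_tr_t$.
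\end{proof}

The \emph{cost} of a weight along $\pi\subseteq I$ is
$$c_\pi(S,w)=\ell(w)+\sum_j\big(\tau(w_jq_j)+\tau(w_{j-1}^2|b_j|)\big).$$
If $w$ generates $g$ and $r$, then $\|\chi_\pi(S)\|_0\le\ell(r)+\tau(r_0\chi_\pi(S))$. Since $r_0\le g_j$, $g_j\le2w_j$ and $g_j\le4w_j^2$, we get
\begin{equation}\label{chicost}
\|\chi_\pi(S)\|_0\le2\ell(w)+\sum_j\big(\tau(g_jq_j)+\tau(g_{j-1}|b_j|)\big)\le4c_\pi(S,w).
\end{equation}

Our first result settles the problem for a single partition.

\begin{proposition}\label{discrete}
For every process $S$ and every partition $\pi$ there is a weight $w$ on $\pi$ with $c_\pi(S,w)\lesssim\|\chi_\pi(S)\|_0$. Moreover,
$$\Gamma_\pi(S)^2\ \lesssim\ \|\chi_\pi(S)\|_0\ \lesssim\ \Gamma_\pi(S)^{1/2}.$$
\end{proposition}

We prepare the proof with three lemmas. The first turns a weight of small cost into a Doob decomposition.

\begin{lemma}\label{doob}
Let $w$ be a weight on $I\supseteq\pi$ which generates $g$ and $r$. The martingale differences $m_j=(\overline x_j-b_j)g_{j-1}$ satisfy
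\begin{align}
\sum_j\big(\|m_j\|_2^2+\|(x_j-b_j-m_j)r_{j-1}\|_0\big)&\lesssim\ell(w)+\sum_j\tau(w_jq_j),\label{doob1}\\
\sum_j\big(\|m_j\|_2^2+\|(x_j-m_j)r_{j-1}\|_0\big)&\lesssim c_\pi(S,w).\label{doob2}
\end{align}
\end{lemma}

\begin{proof}
In the abelian algebra $\C$ we have $g_{j-1}\le4w_{j-1}^2\le8w_j+8\delta_j^2$. Therefore
$$\|m_j\|_2^2\le\|\overline x_jg_{j-1}\|_2^2\le\tau(g_{j-1}q_j)\le8\tau(w_jq_j)+8\|\delta_j\|_2^2 .$$
As $r_{j-1}\le g_{j-1}g_j$, we have $(x_j-b_j-m_j)r_{j-1}=(x_j-\overline x_j)g_jr_{j-1}$. Since $g_j$ is central in $\N_j$,
$$\|(x_j-\overline x_j)g_j\|_0=\tau\big(g_j\I_{]1,\infty[}(|x_j|)\big)\le2\tau(w_jq_j).$$
With Lemma \ref{weights}(a) this proves \eqref{doob1}. To obtain \eqref{doob2}, add the bound $\|b_jr_{j-1}\|_1\le\|b_jg_{j-1}\|_1\le4\tau(w_{j-1}^2|b_j|)$.
\end{proof}

\begin{lemma}\label{square}
Let $y_j\in L^0(\N_j)$, $1\le j\le n$. There are contractions $h_j,h_j'\in\N_{j-1}$ with
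$$\sum_j|y_j|^2=\Big|\sum_jh_jy_j\Big|^2+\Big|\sum_jh_j'y_j\Big|^2 .$$
\end{lemma}

\begin{proof}
We choose the coefficients inductively. Let $Y=\sum_{i<j}h_iy_i$ and $Y'=\sum_{i<j}h'_iy_i$, and consider the matrix $\left(\begin{smallmatrix}Y&0\\Y'&0\end{smallmatrix}\right)$, which is affiliated with the finite algebra $M_2(\N_{j-1})$. Its right support lies below the matrix unit $e_{11}$, so its left support $l$ satisfies $l\precsim e_{11}$. In a finite algebra equivalent projections have equivalent complements (\cite[Chapter V]{Take79}). Hence $1-l\succsim e_{22}\sim e_{11}$, and there is $V\in M_2(\N_{j-1})$ with $V^*V=e_{11}$ and $VV^*\le1-l$. The entries $h_j,h_j'$ of its first column satisfy
$$h_j^*h_j+h_j'^*h_j'=1,\qquad h_j^*Y+h_j'^*Y'=0.$$
It follows that $|Y+h_jy_j|^2+|Y'+h_j'y_j|^2=|Y|^2+|Y'|^2+|y_j|^2$.
\end{proof}

The third lemma is the source of all our weights. It says that a positive sum which stays small in measure under all predictable conjugations is small in $L^1$ after weighting.

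\begin{lemma}\label{spread}
Let $a_j\in\N_j$ with $0\le a_j\le1$ for $0\le j\le n$, and put $\N_{-1}=\mathbb C1$. There are a weight $w$ on $\pi$ and unitaries $v_j\in\N_{j-1}$ such that $\varrho=\sum_j\tau(w_ja_j)$ satisfies
$$\ell(w)\le\varrho\le2,\qquad \frac{\varrho}{12}\le\Big\|\sum_jv_j^*w_ja_jv_j\Big\|_0\le\Big\|\sum_jv_j^*a_jv_j\Big\|_0 .$$
\end{lemma}

\begin{proof}
Let $P_j$ be the trace-preserving conditional expectation onto $\B_j$, where $\B_{-1}=\N$, and put $\alpha_j=P_{j-1}a_j$. Then $0\le\alpha_j\le1$, and $\alpha_j\in\B_{j-1}\cap\N_j$ by Lemma \ref{average}. In particular the $\alpha_j$ commute with each other. The projections
$$e_j=\I_{[0,1]}\Big(\sum_{i>j}\alpha_i\Big)\in\B_j,\qquad 0\le j\le n,$$
increase to $e_n=1$, so they form a localization. We claim that
\begin{equation}\label{back}
1-e_0\le\sum_je_j\alpha_j\le2 .
\end{equation}
Regard the $\alpha_j$ as functions and let $J$ be the first index with $e_J=1$. The sum in \eqref{back} equals $\alpha_J+\sum_{i>J}\alpha_i\le2$. If $J>0$ it exceeds $1$, because $e_{J-1}=0$. This proves the claim.

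Let $w_j=\E_je_j$. Then $\tau(w_ja_j)=\tau(e_ja_j)=\tau(e_j\alpha_j)$, so \eqref{back} gives $\ell(w)\le\varrho\le2$. The last inequality of the lemma holds for any $v_j$, since $0\le w_ja_j\le a_j$. For the remaining one we may assume $\varrho>0$.

Put $\beta_j=w_j\alpha_j\ge0$. We have $\beta_j=P_{j-1}(w_ja_j)=\E_j(e_j\alpha_j)$ and $\sum_j\tau(\beta_j)=\varrho$. By \eqref{back},
$$\Big\|\sum_j\beta_j\Big\|_2^2\le2\sum_j\tau\Big(\beta_j\sum_{i\ge j}\beta_i\Big)=2\sum_j\tau\Big(\beta_j\sum_{i\ge j}e_i\alpha_i\Big)\le4\varrho .$$
For a unitary $v_j\in\N_{j-1}$ let $z_j=v_j^*w_ja_jv_j-\beta_j$. Since $\beta_j$ is the orthogonal projection of $v_j^*w_ja_jv_j$ onto $L^2(\B_{j-1})$, we have $\|z_j\|_2^2\le\tau(w_ja_j)$. By Lemma \ref{average}, $0$ lies in the $L^2$-closed convex hull of the possible values of $z_j$. So we can choose $v_0,\dots,v_n$ one after the other such that
$$2\tau\Big(z_j\sum_{i<j}z_i\Big)\le\frac{\varrho}{n+1}.$$
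Then $\|\sum_jz_j\|_2^2\le2\varrho$. Hence the positive operator $X=\sum_jv_j^*w_ja_jv_j$ satisfies $\tau(X)=\varrho$ and $\tau(X^2)\le(2+\sqrt2)^2\varrho\le12\varrho$. Finally $6(s\wedge1)\ge s-s^2/24$ for $s\ge0$, so that $6\|X\|_0\ge\varrho/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Apply Lemma \ref{spread} to $a_j=\frac12T_j(q_j+|b_{j+1}|)$. Each $a_j$ commutes with $v_j$, and $\sum_ja_j=\frac12\chi_\pi(S)$. We obtain a weight with
$$c_\pi(S,w)\le\ell(w)+2\varrho\le3\varrho\lesssim\|\chi_\pi(S)\|_0.$$
Since $\|\chi_\pi(S)\|_0\le1$, the estimates \eqref{basic} and \eqref{doob2} give $\Gamma_\pi(S)\lesssim\|\chi_\pi(S)\|_0^{1/2}$.

For the converse put $\gamma=\Gamma_\pi(S)\le1$, and let $v_j\in\N_{j-1}$ be arbitrary unitaries. We apply Lemma \ref{square} to $y_j=x_jv_j$. As $q_j\le|x_j|^2$ and $\||Y|^2\|_0\le\|Y\|_0$ for every $Y$, we find
\begin{equation}\label{qsmall}
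\Big\|\sum_jv_j^*q_jv_j\Big\|_0\le\Big\|\sum_j|x_jv_j|^2\Big\|_0\le2\gamma .
\end{equation}
Lemma \ref{spread} with $a_j=q_j$ now yields a weight with $\ell(w)+\sum_j\tau(w_jq_j)\lesssim\gamma$. By \eqref{basic} and \eqref{doob1}, all contractions $h_j,k_j\in\N_{j-1}$ satisfy $\|\sum_jh_j(x_j-b_j)k_j\|_0\lesssim\gamma^{1/2}$, and therefore $\|\sum_jh_jb_jk_j\|_0\lesssim\gamma^{1/2}$. Let $b_j=u_j|b_j|$ be the polar decomposition in $\N_{j-1}$. Taking $h_j=v_{j-1}^*u_j^*$ and $k_j=v_{j-1}$ we get, again for arbitrary unitaries,
\begin{equation}\label{bsmall}
\Big\|\sum_jv_j^*|b_{j+1}|v_j\Big\|_0\lesssim\gamma^{1/2}.
\end{equation}
In view of \eqref{qsmall} and \eqref{bsmall}, Lemma \ref{spread} with $a_j=\frac12(q_j+|b_{j+1}|)$ gives a weight of cost $\lesssim\gamma^{1/2}$. Now \eqref{chicost} completes the proof.
\end{proof}

We turn to continuous time, where one martingale and one localization have to serve all partitions at once.

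\begin{proposition}\label{continuous}
Let $\gamma=\sup_\pi\|\chi_\pi(S)\|_0$. There are an $L^2$-martingale $M$ and a localization $r$ on $[0,1]$, with all $r_t\in\C$, such that $\ell(r)+\|M_1\|_2^2\lesssim\gamma$ and, for every partition $\pi$,
\begin{equation}\label{cont}
\sum_j\big(\tau(r_jq_j)+\|r_j(\overline x_j-\Delta_jM)\|_1\big)\lesssim\gamma .
\end{equation}
\end{proposition}

The proof uses a converse to Lemma \ref{doob}, which upgrades bounds in measure to convex ones.

\begin{lemma}\label{upgrade}
Let $r$ be a localization on $\pi$, let $M$ be an $L^2$-martingale, and put
$$\kappa=\kappa_\pi(r,M)=\ell(r)+\|M_1\|_2^2+\sum_j\|r_j(x_j-\Delta_jM)\|_0 .$$
Then the left side of \eqref{cont} is $\lesssim\kappa$, and the weight $w_j=\E_jr_j$ satisfies $c_\pi(S,w)\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa_j=\|r_j(x_j-\Delta_jM)\|_0+\|\Delta_jM\|_2^2$, so that $\sum_j\kappa_j\le\kappa$. The projection $r_j$ commutes with $L^0(\N_j)$. By \eqref{A2},
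$$\tau(w_jq_j)=\tau(r_jq_j)=\tau(|r_jx_j|^2\wedge1)\le4\kappa_j .$$
This bounds both $\|r_j\overline x_j\|_2^2$ and $\|r_j(x_j-\overline x_j)\|_0$. For $F_j=\overline x_j-\Delta_jM$ we therefore have $\|r_jF_j\|_0\le5\kappa_j$ and $\|r_jF_j\|_2\le3\kappa_j^{1/2}$. By \eqref{A3},
$$\|w_jF_j\|_1=\tau(w_j|F_j|)=\|r_jF_j\|_1\le12\kappa_j .$$
The first assertion follows. For the second it remains to bound the drift. We have $b_j=\E_{j-1}F_j$ and $w_{j-1}^2=(2w_{j-1}-w_j)w_j+\delta_j^2$, whence
$$\tau(w_{j-1}^2|b_j|)=\|\E_{j-1}(w_{j-1}^2F_j)\|_1\le2\|w_jF_j\|_1+\|\delta_j\|_2^2+\|\delta_j\|_2\|\Delta_jM\|_2 .$$
By Lemma \ref{weights}(a) and (c), the sum over $j$ is $\lesssim\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{continuous}]
We begin by comparing two partitions $\pi\subseteq\sigma$. Let $w$ be a weight on $I\supseteq\sigma$ which generates $r$. Let $x_i^\sigma$ be the increments of $S$ along $\sigma$, let $m_i^\sigma$ be the martingale differences of Lemma \ref{doob} for $\sigma$, and put $M^\sigma_t=\E_t\sum_im^\sigma_i$. Let $s<t$ be consecutive points of $\pi$, and let $D$ be the increment of $S-M^\sigma$ over $]s,t]$. Then
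$$r_tD=Dr_t=D(r_t-r_s)+\sum_i(x^\sigma_i-m^\sigma_i)r_{i-1}r_s,$$
where $i$ runs over the intervals of $\sigma$ contained in $]s,t]$. The first term has $\|\cdot\|_0$ at most $\tau(r_t-r_s)$, and over the intervals of $\pi$ these numbers add up to at most $\ell(r)$. So \eqref{doob2} and Lemma \ref{weights}(b) give
\begin{equation}\label{coarse}
\kappa_\pi(r,M^\sigma)\lesssim c_\sigma(S,w)\qquad\text{for all }\pi\subseteq\sigma .
\end{equation}

Fix an ultrafilter $\mathcal U$ on the set of partitions which contains $\{\sigma:\sigma\supseteq\pi\}$ for every $\pi$. We take two limits along $\mathcal U$.

For each $\sigma$, Proposition \ref{discrete} provides a weight on $\sigma$ whose cost along $\sigma$ is $\lesssim\gamma$. Let $r^\sigma$ be the localization it generates, and put $w^\sigma_t=\E_tr^\sigma_t$ for $t\in\sigma$. By \eqref{coarse} and Lemma \ref{upgrade} we have $c_\pi(S,w^\sigma)\lesssim\gamma$ for \emph{all} $\pi\subseteq\sigma$. For $t\in[0,1]$ let $w_t$ be the weak$^*$ limit of $w_t^\sigma$ along $\mathcal U$. The conditions defining a weight are weak$^*$ closed, so $w$ is a weight on $[0,1]$. The cost along a fixed $\pi$ is weak$^*$ lower semicontinuous, since $\tau(w_{j-1}^2|b_j|)=\|w_{j-1}|b_j|^{1/2}\|_2^2$ and the other terms are continuous. Thus
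$$c_\pi(S,w)\lesssim\gamma\qquad\text{for every partition }\pi.$$

Let $r$ be the localization on $[0,1]$ generated by this $w$. Then $\ell(r)\lesssim\gamma$ and $r_t\in\C$. Form the martingales $M^\sigma$ with this same $w$ for every $\sigma$. By \eqref{coarse} and Lemma \ref{upgrade}, $\|M^\sigma_1\|_2^2\lesssim\gamma$, and \eqref{cont} holds with $M^\sigma$ in place of $M$ whenever $\pi\subseteq\sigma$. Let $M_1$ be the weak $L^2$-limit of $M_1^\sigma$ along $\mathcal U$, and let $M_t=\E_tM_1$. Both $\|\cdot\|_2$ and $\|\cdot\|_1$ are weakly lower semicontinuous on $L^2$, so the two bounds pass to $M$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{discrete}, applied to $\lambda S$, shows that (1) and (3) are equivalent.

$(2)\Rightarrow(1)$. Let $S=M+A$ and $r$ be as in Definition \ref{semi}. Since $\Delta_jA\,r_{j-1}=r_j\Delta_jA\,r_{j-1}$, the estimate \eqref{basic} with $y_j=\lambda x_j$ and $m_j=\lambda\Delta_jM$ gives
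$$\Gamma_\pi(\lambda S)\le\lambda\|M_1\|_2+\eps+\sum_j\|\lambda r_j\Delta_jA\|_0 .$$
Take the supremum over $\pi$, let $\lambda\downarrow0$, and then let $\eps\downarrow0$.

$(3)\Rightarrow(2)$. Fix $\eps>0$. Choose $\lambda_k\downarrow0$ such that the numbers $\gamma_k=\sup_\pi\|\chi_\pi(\lambda_kS)\|_0$ have a finite sum, and let $M^k$ and $r^k$ be given by Proposition \ref{continuous} for $\lambda_kS$. If this sum is small enough, the localization $r_t=\bigwedge_{k\ge1}r_t^k$ has loss less than $\eps$. Definition \ref{semi} is invariant under scaling, so we may assume that $\lambda_1=1$. Put $M=M^1$ and $A=S-M$.

Split $x_j$ according to whether $|x_j|$ lies in $[0,1]$, in $]1,1/\lambda_k]$ or in $]1/\lambda_k,\infty[$. This gives
$$\|\lambda r_j\Delta_jA\|_0\le\lambda\|r^1_j(\overline x_j-\Delta_jM)\|_1+\frac{\lambda}{\lambda_k}\,\tau(r^1_jq_j)+\tau\big(r^k_j(|\lambda_kx_j|^2\wedge1)\big).$$
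By \eqref{cont}, the sum over $j$ is $\lesssim(\lambda+\lambda/\lambda_k)\gamma_1+\gamma_k$, for every $\pi$. Letting first $\lambda\downarrow0$ and then $k\to\infty$, we see that $A$ has finite variation on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
If $r$ is a localization, then $\E_tr_t\in\Z_t$ is the scalar $\tau(r_t)$. Hence $\|r_ty\|_0=\tau(r_t)\|y\|_0\ge(1-\ell(r))\|y\|_0$ for $y\in L^0(\N_t)$. Finite variation on a localization of loss less than $1$ is therefore the same as finite variation in measure, and the first assertion follows from Theorem \ref{main}.

Now let $S$ be bounded, and note that $\C=\mathbb C1$. If $S$ is a good integrator, apply Proposition \ref{continuous} to $\lambda S$, with $\lambda$ so small that $\ell(r)<1$ and all increments of $\lambda S$ are contractions. Then $r\equiv1$, truncation has no effect, and \eqref{cont} gives (1). Clearly (1) implies (2). If (2) holds, then
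$$\sum_j\|x_j\|_2^2=\|S_1\|_2^2-\|S_0\|_2^2-2\re\sum_j\tau(S_{t_{j-1}}^*\E_{j-1}x_j)$$
is bounded uniformly in $\pi$. So $\sup_\pi\|\chi_\pi(\lambda S)\|_1\to0$ as $\lambda\downarrow 0$, and $S$ is a good integrator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lunch}]
A semimartingale is a good integrator, so it allows for no such free lunch. Suppose that $S$ is not a semimartingale, and scale it so that $\|S_t\|_\infty\le\frac12$. Then $\overline x_j=x_j$ and $b_j=\E_{j-1}x_j$ for every partition. By Theorem \ref{main} there is $\alpha>0$ such that, for arbitrarily large $K\ge1$, some partition $\pi$ satisfies $\|\chi_\pi(S/K)\|_0\ge\alpha$. Fix such $K$ and $\pi$. Lemma \ref{spread} with $a_j=|b_{j+1}|/K$ provides $w$, $v_j$ and
$$\varrho=K^{-1}\sum_j\tau(w_{j-1}|b_j|)\le2 .$$

\emph{Step 1: the weighted quadratic variation is $\lesssim K$.} Let $\theta^2=\sum_j\|w_{j-1}x_j\|_2^2$, and recall that $\sum_j\|\delta_j\|_2^2\le2$. The self-adjoint operators $U_j=w_jS_j$ have increments $\Delta_jU=w_{j-1}x_j+\delta_jS_j$, so $\theta^2\le2\sum_j\|\Delta_jU\|_2^2+1$. Moreover,
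$$\tau(U_{j-1}\Delta_jU)=\tau(S_{j-1}w_{j-1}^2b_j)+\tau(w_{j-1}S_{j-1}^2\,\E_{j-1}\delta_j)+\tau(S_{j-1}\delta_jw_{j-1}x_j).$$
The middle term is nonnegative because $w$ is a weight. Therefore
$$\sum_j\|\Delta_jU\|_2^2\le\|U_n\|_2^2-2\sum_j\tau(U_{j-1}\Delta_jU)\le\tfrac14+2K+\sqrt2\,\theta ,$$
and it follows that $\theta^2\lesssim K$.

We use this in the first inequality of \eqref{chicost} for $S/K$. Since $g_j\le8w_{j-1}^2+8\delta_j^2$, we get $\alpha\le4\varrho+8K^{-2}(\theta^2+2)$. Hence $\varrho\ge\alpha/5$ once $K$ is large.

\emph{Step 2: a strategy with a substantial gain.} Put
$$h_j=K^{-1}v_{j-1}^*\sign(b_j)w_{j-1},\qquad k_j=v_{j-1},\qquad y_j=\re(h_jx_jk_j).$$
Let $Y_j=\sum_{i\le j}y_i$, and let $L_j=\sum_{i\le j}(y_i-\E_{i-1}y_i)$ be its martingale part. We have
$$\|y_j\|_\infty\le K^{-1},\qquad\|L_n\|_2\le\theta/K\lesssim K^{-1/2},$$
and $\E_{j-1}y_j=K^{-1}v_{j-1}^*w_{j-1}|b_j|v_{j-1}\ge0$. So $Y_j\ge L_j$, and the choice of the $v_j$ gives $\|Y_n\|_0\ge\varrho/12-\|L_n\|_2$.

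\emph{Step 3: cutting the losses.} We use Cuculescu's projections \cite{Cucu71}. Let $\eps=K^{-1/4}$, $p_0=1$ and
$$p_j=p_{j-1}\I_{[-\eps,\infty[}(p_{j-1}Y_jp_{j-1}),\qquad d_j=p_{j-1}-p_j .$$
These are projections in $\N_j$ which commute with $p_{j-1}Y_jp_{j-1}$, and they satisfy $p_jY_jp_j\ge-\eps p_j$ and $d_jY_jd_j\le-\eps d_j$. Thus $\eps\tau(d_j)\le-\tau(d_jL_j)=-\tau(d_jL_n)$. Summing over $j$, we find
$$\tau(1-p_n)\le\|L_n\|_2/\eps\lesssim K^{-1/4}.$$
Let $H$ be the simple integrand with coefficients $p_{j-1}h_j$ and $k_jp_{j-1}$. Then $\|H\|_\infty\le K^{-1}$ and, by induction on $j$,
$$\re(H\cdot S)_{t_j}=\sum_{i\le j}p_{i-1}y_ip_{i-1}=\sum_{i\le j}d_iY_id_i+p_jY_jp_j .$$
Here $d_iY_id_i=d_i(p_{i-1}Y_{i-1}p_{i-1}+y_i)d_i\ge-(\eps+K^{-1})d_i$. Between two points of $\pi$ the gain moves by at most $K^{-1}$ in norm. Hence
$$\re(H\cdot S)_t\ge-K^{-1/4}-2K^{-1},\qquad0\le t\le1 .$$
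On the other hand,
$$\|\re(H\cdot S)_1\|_0\ge\|p_nY_np_n\|_0\ge\|Y_n\|_0-2\tau(1-p_n)\ge\frac{\alpha}{60}-O(K^{-1/4}).$$
As $K\to\infty$, the negative part of the terminal gain tends to $0$ in norm, so its positive part cannot tend to $0$ in measure. This is the required free lunch.
\end{proof}

\begin{remark}\label{classical}
Theorem \ref{main} contains the classical theorem. Let $S$ be a real c\`adl\`ag good integrator on a filtered probability space satisfying the usual conditions. Take $S=M+A$ and $r$ as in Definition \ref{semi}, with $M$ real and c\`adl\`ag. By \eqref{fv} and Fatou's lemma, $\liminf\sum_j|\Delta_jA|\wedge1<\infty$ along the dyadic partitions, almost surely on the event $r_0$. Since c\`adl\`ag paths are bounded, $A$ has finite variation on this event. Stop when the variation of $A$ exceeds a large constant. The stopped process $S$ is a martingale plus a process of finite variation, and the probability of stopping is less than $\eps$. As $\eps$ is arbitrary, $S$ is a semimartingale in the usual sense.
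\end{remark}

\begin{remark}
A bounded good integrator can integrate much more than \eqref{int}. Given $\eps>0$, apply Proposition \ref{continuous} to a small multiple of $S$, so that $\ell(r)<\eps$ and truncation has no effect. Since $r_0h=r_0hr_j$ for $h\in\N_{j-1}$, we obtain a constant $C$ such that
$$\Big\|r_0\sum_j\sum_lh_{jl}\,\Delta_jS\,k_{jl}\Big\|_1\le C\max_j\sum_l\|h_{jl}\|_\infty\|k_{jl}\|_\infty$$
for all partitions and all finite families $h_{jl},k_{jl}\in\N_{j-1}$. So the integral is continuous on all simple adapted biprocesses in the sense of \cite{BiSp98}, for the projective tensor norm. For a filtration of factors we have $r_0=1$, and continuity in measure improves to an $L^1$-estimate.
\end{remark}

\begin{remark}\label{examples}
We close with three examples.

(a) \emph{No moments are needed.} Let $S$ be the free Cauchy process: $S_t-S_s$ is self-adjoint, free from $\N_s$, and Cauchy distributed with scale $t-s$. By symmetry the drift terms in \eqref{chi} vanish, and $\tau(|\lambda(S_t-S_s)|^2\wedge1)\lesssim\lambda(t-s)$. So $\|\chi_\pi(\lambda S)\|_1\lesssim\lambda$, and $S$ is a semimartingale.

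(b) \emph{Stopping gives the wrong class.} Let $\N_t=\N$ be a $\mathrm{II}_1$ factor, let $p_k$ be orthogonal projections of trace $2^{-k}$, and let $S_t=\sum_{k\ge1}2^{-k}\sin(8^kt)\,p_k$. Stopping at time $0$ outside $p_1+\dots+p_m$ makes $S$ smooth, at a loss of $2^{-m}$ in trace. Consequently both one-sided integrals, $\sum_jh_j\Delta_jS$ and $\sum_j\Delta_jS\,k_j$, are continuous in measure. Yet $\sup_\pi\sum_j\|\Delta_jS\|_1=\infty$, so $S$ is not a good integrator by Theorem \ref{factor}.

(c) \emph{A martingale need not be a semimartingale.} Let $\N_0$ be a $\mathrm{II}_1$ factor containing decreasing projections $p_k$ of trace $1/k$. At time $1-2^{-k}$, tensor the current algebra with a new copy of $M_2(\mathbb C)$, and let $S$ jump by $p_k\otimes\operatorname{diag}(1,-1)$. The jumps commute, and $(\sum_kp_k)^{1/2}\in L^p$ for all $p<2$. So $S$ extends to a martingale on $[0,1]$ which is bounded in each of these spaces. All the algebras are factors, and $\sum_k\tau(p_k)=\infty$. Hence condition (3) of Theorem \ref{main} fails.
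\end{remark}

\section*{Appendix: Measurable operators and unitary averages}

For $x\in L^0(\N)$ let $\rk x=\tau(\I_{]0,\infty[}(|x|))$, and let $\mu_s(x)$, $s>0$, be the generalized singular numbers. We use the following facts from \cite{FaKo86}. The numbers $\mu_s$ are monotone on positive operators, invariant under taking adjoints, and zero for $s\ge\rk x$. They satisfy
$$\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad\mu_s(hxk)\le\|h\|_\infty\|k\|_\infty\,\mu_s(x),$$
and $\tau(f(|x|))=\int_0^\infty f(\mu_s(x))\,ds$ for continuous increasing $f$ with $f(0)=0$.

\begin{lemma}
The functional $\|\cdot\|_0$ is subadditive, invariant under taking adjoints, monotone on positive operators and dominated by $\|\cdot\|_1$. It does not increase under multiplication by contractions. For $x,y\in L^0(\N)$ and a projection $e$,
\begin{align}
\|xe\|_0\le\tau(e),\qquad\|x\|_0&\le\|xe\|_0+\tau(1-e),\label{A1}\\
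\tau(|x+y|^2\wedge1)&\le4\|x\|_0+4\|y\|_2^2,\label{A2}\\
\|x\|_1&\le\|x\|_0+\|x\|_2\|x\|_0^{1/2}.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
From $\mu_{s+\rk z}(y+z)\le\mu_s(y)$ we get $\|y+z\|_0\le\|y\|_1+\rk z$, with equality for $y=\overline x$ and $z=x-\overline x$. So $\|x\|_0=\min\{\|y\|_1+\rk z:x=y+z\}$, which is subadditive because the rank is. The other general properties are read off from the singular numbers, and \eqref{A1} follows from $\rk(xe)\le\tau(e)$. For \eqref{A2}, integrate
$$\mu_{2s}(x+y)^2\wedge1\le2(\mu_s(x)\wedge1)+2\mu_s(y)^2.$$
For \eqref{A3}, split $|x|$ at the level $1$ and apply the Cauchy--Schwarz inequality to the upper part.
\end{proof}

\begin{lemma}\label{average}
Let $\mathcal M\subseteq\N$ be a unital von Neumann subalgebra, let $P$ be the trace-preserving conditional expectation onto $\mathcal M'\cap\N$, and let $a\in\N$. Then $Pa$ lies in the $L^2$-closed convex hull of $\{v^*av:v\in\mathcal M\text{ unitary}\}$, and $P$ is constant on this hull.
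\end{lemma}

\begin{proof}
For $y\in\mathcal M'\cap\N$ we have $\tau(yv^*av)=\tau(ya)$, so $P$ takes the value $Pa$ on the whole hull. The hull is contained in a ball of $\N$ and has a unique element $c$ of minimal $L^2$-norm. By uniqueness, $c$ is fixed by all the conjugations. Thus $c\in\mathcal M'\cap\N$ and $c=Pc=Pa$.
\end{proof}

\end{document}
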